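# Fields of invariants of forms and tensors: generation in linear degree for even order

Claude

*Autonomous unpublished manuscript*

## 1 Abstract

The invariant rings of forms and tensors can require generators of degree exponential in the number $n$ of variables. This paper determines, for even order, the degree needed to generate the *field* of invariants, or equivalently to tell general orbits apart.

The first result is that for forms and tensors of a fixed even order $D\ge4$ this degree is $\Theta(n)$. It is thus within a constant factor of the first degree in which any invariant exists.

The second result holds for every order. It bounds the degree, up to a factor $O(\log^2 n)$, by that of any invariant not vanishing at the unit tensor. For odd order this gives $O(n^2\log^2n)$, which does not match the lower bound $\Omega(n^{D/(D-1)})$.

## 2 Main results

We work over $\mathbb C$. Fix $D\ge3$. Let $W=U_1\otimes\cdots\otimes U_D$ with every $U_k=\mathbb C^n$, and let $S\subseteq W$ be the space of symmetric tensors, that is, forms of degree $D$. We consider two actions:

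1. **Tensors:** $V=W$, with $\hat G=GL_n^D$ and $G=SL_n^D$.
2. **Forms:** $V=S$, with $\hat G=GL_n$ and $G=SL_n$.

The field $\mathbb C(V)^{\hat G}$ of absolute invariants is the function field of the moduli space $P(V)/\!/G$. Let $\delta(V)$ be the least $d$ such that this field is generated by ratios of homogeneous $G$-invariants of equal degree at most $d$.

**Problem 2.1** *(Generic degree bound)* Find the order of growth of $\delta(V)$ in $n$.

For the invariant ring, Derksen's general upper bound [D] is exponential in $\dim G$. This cannot be made polynomial: Derksen and Makam [DM2] proved exponential lower bounds for 4-tuples of cubic forms and 9-tuples of 3-tensors. Tuples of matrices, in contrast, admit polynomial bounds [DM1]. Degree bounds for fields have been studied for finite groups [BGHR]. For the two actions above, the only published upper bounds we know of, as $n$ grows, are the exponential ones inherited from the ring.

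We solve Problem 2.1 for even order.

**Theorem 2.2** *Let $D\ge4$ be even and $n\ge20$. For forms and for tensors,*
$$n\le\delta(V)\le4000\,D^3n .$$

Next let $v=\sum_ie_i^{\otimes D}\in S$ be the unit tensor. Let $e(n,D)$ be the least positive degree of a homogeneous $SL_n^D$-invariant on $W$ that does not vanish at $v$. For $D=3$ this is the degree of the fundamental invariant of $v$ in the sense of Bürgisser and Ikenmeyer [BI].

**Theorem 2.3** *Let $D\ge3$, $n\ge20$ and $\ell=\lceil\log_2n\rceil$. For forms and for tensors,*
$$\delta(V)\le8D^2\ell^2\,e(n,D).$$
*For odd $D$ this is at most $16D^2\ell^2n^2$, and at most $16D^2\ell^2n$ if $n\le2^{D-1}$.*

For fixed odd $D$ our lower bound is $\Omega(n^{D/(D-1)})$ (Proposition 3.1), so we do not determine the exponent. For $D=3$, a positive answer to the Latin cube problem of [BI] would close the gap up to the factor $\ell^2$.

**Corollary 2.4** *Let $d$ be the upper bound in either theorem, and let $r\ge1$. Then $\delta(V^{\oplus r})\le d$, and $\mathbb C(V^{\oplus r})^G$ is generated by polynomial invariants of degree at most $nd$. For tensors of even order, degree $d$ suffices here too.*

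In particular, the fields of the representations in [DM2] are generated in polynomial degree.

Both theorems are proved by finding covariants of low degree whose values span $\mathrm{End}(U_k)$.

- For Theorem 2.3 we use that $v$ is characterized by its stabilizer, a notion due to Mulmuley and Sohoni [MS]. This determines the logarithmic differential at $v$ of any invariant not vanishing there. We then realize functions on the normal slice at $v$ as leading terms of global covariants. Without degree bounds, such liftings come from Luna's slice theorem [L]; cf. [MS]. For effective lifting from the orbit of a power sum to its closure, see [IK].
- For Theorem 2.2 we work at a direct sum of blocks of bounded size. Unique factorization lets us isolate any one block at a cost in degree of only a constant factor.

Section 3 collects the invariants we need. Section 4 reduces separation of orbits to the spanning property. Theorem 2.3 is proved in Section 5, and Theorem 2.2 in Sections 6 and 7.

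#### Notation

Put $\Gamma=GL_n^D$ and $[n]=\{1,\dots,n\}$. An *invariant of $W$* is a homogeneous $SL_n^D$-invariant polynomial. Its degree is $nw$ for an integer $w$, and $g\in\Gamma$ multiplies it by $\prod_k\det(g_k)^w$. "General" means lying in a suitable dense open set.

A *network* is obtained from elements of $W$ and $W^*$, its vertices, by contracting some pairs of legs. A leg in $U_k$ or $U_k^*$ has *colour* $k$, and only legs of equal colour are contracted. Given a partition of $[n]$ into blocks, a tensor is *block diagonal* if each nonzero entry has all its indices in one block. We use the following rule repeatedly.

> $(*)$ A connected network with block diagonal vertices is block diagonal, and it can be evaluated on each block separately.

## 3 Invariants at the unit tensor

Let $m=nw$. Let $c=(c_1,\dots,c_m)$ be a list of elements of $[w]^D$ such that every set $K_{k,a}=\{p:(c_p)_k=a\}$ has $n$ elements. Put
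$$P_c(T)=\sum_{\iota_1,\dots,\iota_D:[m]\to[n]}\ \prod_{k,a}\mathrm{sgn}(\iota_k|_{K_{k,a}})\ \prod_pT(\iota_1(p),\dots,\iota_D(p)),$$
where a map that is not bijective has sign zero. By the first fundamental theorem for $SL_n$, the $P_c$ span the invariants of $W$ of degree $nw$. At $T=v$ only the terms with $\iota_1=\dots=\iota_D$ survive.

The following lower bounds are known [H, BI, AY].

**Proposition 3.1** *A nonconstant homogeneous $G$-invariant on $V$ has degree at least $n$. For fixed odd $D$ its degree is $\Omega(n^{D/(D-1)})$.*

*Proof:* For tensors the degree is $nw$. If $D$ is odd and $c_p=c_q$ with $p\ne q$, then exchanging $p$ and $q$ shows that $P_c=-P_c$. Hence $nw\le w^D$.

For forms, the invariants of degree $m$ are spanned by contractions of $m$ copies of $T$ with $w=Dm/n$ determinant tensors. In a nonzero contraction each determinant meets $n$ distinct copies, so $m\ge n$. If $D$ is odd, no two copies meet the same $D$ determinants, so $m\le\binom wD$. Q.E.D.

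For even $D$, the choice $w=1$ gives $n!$ times Cayley's hyperdeterminant
$$\mathrm{Det}(T)=\sum_{\sigma_2,\dots,\sigma_D\in S_n}\ \prod_k\mathrm{sgn}(\sigma_k)\prod_iT(i,\sigma_2i,\dots,\sigma_Di).$$
It satisfies $\mathrm{Det}(v)=1$ and is multiplicative on direct sums. Thus $e(n,D)=n$.

**Proposition 3.2** *Let $D$ be odd and $n\ge2$. Then $e(n,D)\le2n^2$. If $n\le2^{D-1}$, then $e(n,D)\le2n$.*

*Proof:* By Bertrand's postulate there is $w$ with $n\le w<2n$ such that $w+1$ is an odd prime. Glynn [G] proved the Alon–Tarsi conjecture in such orders $w$. In the equivalent form of Huang and Rota [HR], this says that the sum, over Latin squares of order $w$, of the product of the column signs is nonzero.

Let $E\subseteq[w]^2$ have equally many cells, say $n'$, in every row and column. Let $N(E)$ be the analogous signed sum over the fillings of $E$ by $n'$ symbols with no repetition in a row or column. The Latin squares whose symbols $1,\dots,n$ occupy $E$ contribute $\pm N(E)N([w]^2\setminus E)$. So $N(E)\ne0$ for some $E$ with $n'=n$.

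Let $c$ list the tuples $(a,\dots,a,b)$ with $(a,b)\in E$. In $P_c(v)$ each row sign occurs $D-1$ times, an even number. Hence $P_c(v)=\pm N(E)\neq0$, and $\deg P_c=nw\le 2n^2$.

For the second assertion (cf. the construction for power sums in [BI]), let $c$ list $n$ antipodal pairs of vertices of $\{1,2\}^D$. In a nonzero term of $P_c(v)$, each fibre of $\iota_1$ is one of these pairs. The $n!$ such terms differ by relabellings $\pi\in S_n$, which multiply a term by $\mathrm{sgn}(\pi)^{2D}=1$. So $P_c(v)\ne0$. Q.E.D.

**Remark:** The Latin cube problem of [BI] asks whether $e(w^2,3)=w^3$ for even $w$. If so, restricting the invariant to direct sums with a unit tensor of size $w^2-n$ gives $e(n,3)\le nw$ for all $n\le w^2$.

## 4 Covariants and separation of orbits

Fix an invariant $F$ of $W$ of positive degree $e=nw$ with $F(v)\ne0$, and let $\Omega=\{F\ne0\}\subseteq W$.

**Definition 4.1** A *covariant of level $j$* is a $\Gamma$-equivariant map $\phi$ from $\Omega$ to a $\Gamma$-module such that $F^j\phi$ is polynomial. We write $M^k_j(T)\subseteq\mathrm{End}(U_k)$ for the space of values at $T$ of the $\mathrm{End}(U_k)$-valued covariants of level $j$.

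A covariant of level $j$ also has every higher level, and levels add under tensor products and contractions. The identity map $T\mapsto T$ has level $0$. The map
$$T\mapsto T^\vee=\frac{dF_T}{w\,F(T)}\in W^*$$
has level $1$. Differentiating the transformation law of $F$ gives
$$\langle T^\vee,A^{(k)}T\rangle=\mathrm{tr}A,\tag{1}$$
where $A^{(k)}$ denotes $A\in\mathrm{End}(U_k)$ acting on the $k$-th leg. In particular $T^\vee\ne0$.

The next proposition is a form of the classical method of writing a tensor in a frame of its own covariants.

**Proposition 4.2** *Suppose that at some $T\in S\cap\Omega$ we have $M^k_j(T)=\mathrm{End}(U_k)$ for all $k$. Put $d=(Dj+1)e$. Then, for forms and for tensors and for all $r\ge1$:*

*(a) $\delta(V^{\oplus r})\le d$.*

*(b) $\mathbb C(V^{\oplus r})^G$ is generated by polynomial invariants of degree at most $nd$. For tensors with $e=n$, degree $d$ suffices.*

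*Proof:* Rational invariants that separate general orbits generate the field of rational invariants [PV, Lemma 2.1]. So it is enough to separate general orbits.

(a) We begin with tensors. For each $k$ choose $n^2$ covariants $X^k_a$ of level $j$ that form a basis of $\mathrm{End}(U_k)$ at the given point. They then form a basis at a general point of $S$ and at a general point of $W$. For $\mathbf T=(T_1,\dots,T_r)$, evaluate them at $T_1$ and consider the functions
$$\mathrm{tr}(X^k_aX^k_b),\qquad\mathrm{tr}(X^k_aX^k_bX^k_c),\qquad\langle T_1^\vee,(X^1_{a_1}\otimes\cdots\otimes X^D_{a_D})T_s\rangle.\tag{2}$$
Each is an invariant of degree $d$ divided by $F(T_1)^{Dj+1}$.

Let $\mathbf T$ be general. Suppose that $T_1'\in\Omega$ and that the functions (2) agree at $\mathbf T$ and $\mathbf T'$. The trace form is nondegenerate, so the $X^k_a(T'_1)$ form a basis with the same structure constants as the $X^k_a(T_1)$. Every automorphism of a matrix algebra is inner. After acting on $\mathbf T'$ by $\Gamma$, we may therefore assume $X^k_a(T'_1)=X^k_a(T_1)$ for all $k$ and $a$.

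The products $X^1_{a_1}\otimes\cdots\otimes X^D_{a_D}$ span $\mathrm{End}(W)$. The last functions in (2) thus give
$$T_s\otimes T_1^\vee=T'_s\otimes (T_1')^\vee\quad\text{for all }s.$$
Hence $\mathbf T'$ is a nonzero multiple of $\mathbf T$, and so lies in its $\hat G$-orbit.

For forms, use the covariants $X^1_a$ on all $D$ legs. The functions (2) are then invariant under the diagonal $GL_n$, and the same argument applies.

(b) Suppose that $F(T_1)$ and the numerators in (2) agree at $\mathbf T$ and $\mathbf T'$. By (a), $\mathbf T'=z\,g\mathbf T$ with $g\in G$ and $z^e=1$. Put $q=n$ for tensors and $q=n/\gcd(n,D)$ for forms. The centre of $G$ acts by all $q$-th roots of unity. It therefore suffices to force $z^q=1$, which is automatic if $e=q$.

Apply one of the covariants $X^k_a$ (for forms, $X^1_a$) to each of the $Dq$ legs of $T_1^{\otimes q}$, and contract all legs with determinant tensors. These covariants span the endomorphisms, so some choice gives a nonzero function $\psi$. It is $G$-invariant and homogeneous of degree $q$. The polynomial invariant $F^{Dqj}\psi$ has degree at most $nd$, and equality of its values forces $z^q=1$. Q.E.D.

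## 5 Covariants near the unit tensor

Theorem 2.3 will follow from the next result.

**Theorem 5.1** *Let $n\ge20$. For each colour $k$ there are $\mathrm{End}(U_k)$-valued covariants $X$ of level $3D$ and $Z_m$ of level $5Dm$, for $m\ge1$, with the following properties at a general $T\in S$.*

*(a) The products $Z_IXZ_J$ with $I,J\subseteq[\ell]$ span $\mathrm{End}(U_k)$. Here $Z_I=\prod_{m\in I}Z_m$, in increasing order.*

*(b) $X$ and $Z_1$ generate the algebra $\mathrm{End}(U_k)$.*

*These covariants are linear combinations of connected networks in $T$ and $T^\vee$, given by formulas that do not depend on $n$.*

We first construct a covariant that extracts the normal coordinate at $v$. Let $N\subseteq W$ consist of the tensors that vanish at every index tuple with at least $D-1$ equal entries. This is the normal space to the orbit $\Gamma v$ at $v$.

**Lemma 5.2** *We have $v^\vee=\sum_i(e_i^*)^{\otimes D}$. Moreover, there is a $W$-valued covariant $\Xi$ of level $D-1$ such that*
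$$\Xi(v+\epsilon x)=\epsilon x+O(\epsilon^2)\qquad\text{for all }x\in N.$$

*Proof:* The tuples of diagonal matrices with $g_1\cdots g_D=1$ fix $v$, and hence fix $v^\vee$. So $v^\vee$ is supported on constant index tuples. By (1) its entries there equal $1$.

Write $(v+\epsilon x)^\vee=v^\vee+\epsilon y+O(\epsilon^2)$. By (1),
$$\langle y,A^{(k)}v\rangle=-\langle v^\vee,A^{(k)}x\rangle=0$$
for all $A$ and $k$. So $y$ also vanishes at every tuple with at least $D-1$ equal entries.

Identify the colours with $\mathbb Z/D$. Let $\Theta(T)$ be the network with a vertex $T$ for each $p\in\mathbb Z/D$ and a vertex $T^\vee$ for each nonzero $q\in\mathbb Z/D$, in which $p$ is joined to $q$ in colour $p+q$. One leg of each colour stays free, so $\Theta(T)\in W$. By $(*)$, $\Theta(v)=v$.

The coefficient of $\epsilon$ in $\Theta(v+\epsilon x)$ is a sum of networks in which one vertex is $x$ or $y$ and all others are $v$ or $v^\vee$. Since $D\ge3$, the graph $K_{D,D-1}$ stays connected when that vertex is removed. By $(*)$, all contracted legs of that vertex then carry the same index. It has at least $D-1$ such legs, so the term is zero. Take $\Xi=T-\Theta(T)$. Q.E.D.

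**Proof of Theorem 5.1:** We treat $k=1$. The other cases follow by permuting the colours.

*The covariants.* Take three vertices $p_a$ equal to $\Xi$ and three vertices $q_a$ equal to $T^\vee$, for $a\in\mathbb Z/3$. Join $p_a$ to $q_{a+1}$ in colour $2$, and to $q_{a+2}$ in the colours $3,\dots,D$. Regard the free legs of $p_a$ and $q_a$ as the $a$-th factor $\mathrm{End}(U_1)$. This connected network is a covariant $R\in\mathrm{End}(U_1)^{\otimes3}$ of level $3D$.

Next take two vertices $p_a$ equal to $T$ and two vertices $q_a$ equal to $T^\vee$, for $a\in\mathbb Z/2$. Join $p_a$ to $q_a$ in colour $2$, and to $q_{a+1}$ in the colours $3,\dots,D$. This gives a covariant $\Pi$ of level $2$, which we regard as a linear map from $\mathrm{End}(U_1)$ to itself. By $(*)$, $\Pi(v)$ takes a matrix to its diagonal part.

Put
$$X=\mathrm{tr}_{2,3}R,\qquad Z_m=\mathrm{tr}_{2,3}\big((\Pi^{\otimes3}R)^m\big),$$
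where $\mathrm{tr}_{2,3}$ is the trace over the last two factors. The level of $Z_m$ is $(3D+6)m\le5Dm$.

*Their leading terms.* Choose a number $x_\tau$ for each 3-subset $\tau\subseteq[n]$. Let $x\in N\cap S$ have entry $x_\tau$ at every tuple whose set of entries is $\tau$, and zero elsewhere. At $T=v+\epsilon x$, the entry of $R$ in row $(i',j',l')$ and column $(i,j,l)$ is
$$\epsilon^3\,x(i',j,l,\dots,l)\,x(j',l,i,\dots,i)\,x(l',i,j,\dots,j)+O(\epsilon^4).$$
Hence $X=\epsilon^3\bar X+O(\epsilon^4)$ and $Z_m=\epsilon^{3m}\bar Z_m+O(\epsilon^{3m+1})$, where
$$\bar X_{i'i}=2\sum_{\{j,l\}\cap\{i,i'\}=\emptyset}x_{\{i',j,l\}}\,x_{\{i,j,l\}}^2,$$
$$\bar Z_m=2\,\mathrm{diag}(z_{1m},\dots,z_{nm}),\qquad z_{im}=\sum_{\tau\ni i}t_\tau^m,\qquad t_\tau=x_\tau^3 .$$
For general $x$, no entry of $\bar X$ is zero.

**Claim 5.3** *The map $(t_\tau)\mapsto(z_{im})\in\mathbb C^{n\times\ell}$ is dominant.*

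*Proof of the claim:* Since $n\ge20$, we have $4\ell\le n$. Choose disjoint 4-sets $Q_1,\dots,Q_\ell\subseteq[n]$ and a pair $Q_c'\subseteq Q_c$ in each. Let $\mathcal F_c$ consist of the triples that lie in $Q_c$ or contain $Q'_c$. These families are disjoint. Take a point with $t_\tau=c$ for all $\tau\in\mathcal F_c$.

Suppose $\sum a_{im}\,dz_{im}=0$ at this point, and put $\rho_i(t)=\sum_mma_{im}t^{m-1}$. Then $\sum_{i\in\tau}\rho_i(c)=0$ for every $\tau\in\mathcal F_c$. The four triples in $Q_c$ give $\rho_i(c)=0$ for $i\in Q_c$. The triples containing $Q_c'$ then give this for all $i$. So $\rho_i$ has $\ell$ roots and degree less than $\ell$, and all $a_{im}$ vanish. The differential is therefore surjective, which proves the claim.

The matrix $\big(\prod_{m\in I}z_{im}\big)_{i,I}$ has rank $n$ when the rows of $(z_{im})$ are distinct points of $\{0,1\}^\ell$. By the claim it has rank $n$ for general $x$. Then the $\bar Z_I$ span the diagonal matrices, and so the $\bar Z_I\bar X\bar Z_J$ span all matrices. Likewise $\bar Z_1$ has distinct diagonal entries, so the matrices $\bar Z_1^a\bar X\bar Z_1^b$ span.

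Linear independence of leading terms implies linear independence for small $\epsilon\ne0$. Thus (a) and (b) hold at some point of $S$, and hence at a general one. Q.E.D.

**Proof of Theorem 2.3:** The covariant $Z_IXZ_J$ has level at most
$$5D\ell(\ell+1)+3D\le7D\ell^2.\tag{3}$$
Apply Proposition 4.2 with $j=7D\ell^2$ and $\deg F=e(n,D)$, and then Proposition 3.2. Q.E.D.

## 6 Covariants at a direct sum

From now on $D$ is even, and $F=\mathrm{Det}$ in every size. Split $[n]$ into $t$ blocks. The first $t-1$ have size $20$, and the last has size between $20$ and $39$. Let $\mathcal T\subseteq S$ be the space of block diagonal symmetric tensors $T=T_1\oplus\dots\oplus T_t$. Let $\mathcal B$ be the algebra of block diagonal matrices. Put
$$j_0=252D,\qquad j_1=5D+(D+1)j_0\le317D^2.$$

The point of this section is that the level in the following result does not depend on the number of blocks.

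**Proposition 6.1** *For general $T\in\mathcal T$ and every $k$, we have $\mathcal B\subseteq M^k_{j_1}(T)$.*

We need two lemmas. For $u\in(\mathbb C^w)^{\otimes D}$ let $T\boxtimes u$ be the Kronecker product, a tensor of order $D$ and size $nw$. Put
$$F_u(T)=\mathrm{Det}(T\boxtimes u).$$
This is an invariant of $W$ of degree $nw$, and
$$F_u(T_1\oplus\dots\oplus T_t)=F_u(T_1)\cdots F_u(T_t).\tag{4}$$
The $F_u$ are analogues of the determinantal semi-invariants of matrix tuples; cf. [DM1]. The exchange of $T$ and $u$ reflects the conjugation symmetry of Kronecker coefficients; cf. [AY].

**Lemma 6.2** *Let $w=5D$ and $s\ge20$. Regard $F_u(T)$ as a polynomial in $u$ and in a symmetric tensor $T$ of size $s$. It has an irreducible factor that involves both $T$ and $u$.*

*Proof:* Write $(sw)!\,F_u(T)$ as a signed sum over $D$-tuples of bijections $[sw]\to[s]\times[w]$. Collecting terms according to their second components gives
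$$(sw)!\,F_u(T)=\sum_c\pm P_c(T)\prod_pu(c_p).$$
Precomposing all $D$ bijections with a permutation $\pi$ multiplies a term by $\mathrm{sgn}(\pi)^D=1$. So all rearrangements of a list $c$ contribute equally, and the coefficient of $\prod_pu(c_p)$ is a nonzero multiple of $P_c$. Hence the $F_u$ span all invariants of degree $sw$.

Among these are $\mathrm{Det}^{5D}$ and $\mathrm{Det}^{5D}\,\mathrm{tr}Z_1$. They are not proportional on symmetric tensors, because
$$\mathrm{tr}Z_1(v+\epsilon x)=6\epsilon^3\sum_\tau x_\tau^3+O(\epsilon^4).$$
So $F_u(T)$ is not the product of a polynomial in $T$ and a polynomial in $u$. Q.E.D.

Let $\Phi$ be any invariant of $W$, and let $T\in\mathcal T$. Consider the elements of $\Gamma$ that act on block $h$ of $U_k$ by a scalar $\lambda_{kh}$, where $\prod_k\lambda_{kh}=1$ for each $h$. They fix both $T$ and $\Phi$, and hence fix $d\Phi_T$. It follows that
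$$d\Phi_T\ \text{ is block diagonal.}\tag{5}$$

**Lemma 6.3** *Let $T\in\mathcal T$ be general and $i\in[t]$. There is an invariant $\Phi$ of $W$ of degree $5Dn$ such that $d\Phi_T$ is nonzero and supported on block $i$.*

*Proof:* Let $w=5D$ and $\alpha_h=F_u(T_h)$. Let $g(T_i,u)$ be the factor of $\alpha_i$ given by Lemma 6.2, and let $\mu$ be its multiplicity. Choose a symmetric tensor $y$ on block $i$ with $\partial_yg\ne0$, and put
$$\beta=(\partial_y\alpha_i)\prod_{h\ne i}\alpha_h .$$
The multiplicity of $g$ in $\partial_y\alpha_i$ is $\mu-1$. For $h\ne i$, the nonzero polynomial $\alpha_h$ does not involve $T_i$, so $g$ does not divide it. Thus $g$ has multiplicity $\mu-1$ in $\beta$.

Since $g$ involves $u$, Gauss's lemma shows that it remains prime in $\mathbb C(\mathcal T)[u]$, with the same multiplicities. So $\alpha_i$ does not divide $\beta$ in that ring. Equivalently, $\beta$ and the products of $\alpha_i$ with the monomials in $u$ of complementary degree are linearly independent over $\mathbb C(\mathcal T)$. They stay independent when $T$ is specialized to a general point.

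Fix such a point. There is a linear functional $\lambda$, on forms of degree $nw$ in $u$, that kills the multiples of $\alpha_i$ and does not kill $\beta$. Define an invariant of $W$ by
$$\Phi(T')=\lambda\big(u\mapsto F_u(T')\big).$$
By (4), $d\Phi_T(y)=\lambda(\beta)\ne0$.

Now let $y'\in W$ be supported on a block $h\ne i$. By (4), $\partial_{y'}F_u(T)$ is a multiple of $\alpha_i$, so $d\Phi_T(y')=0$. The remaining entries of $d\Phi_T$ vanish by (5). Q.E.D.

**Proof of Proposition 6.1:** By (5) and the multiplicativity of $\mathrm{Det}$, we have $T^\vee=\bigoplus_hT_h^\vee$. By $(*)$, the covariants of Theorem 5.1 are therefore block diagonal at $T$, and their blocks are their values at the $T_h$.

In each colour $k$, let $\mathcal A_k$ be the span of the covariants $Z_IXZ_J$ with $I,J\subseteq[6]$. By (3) these have level $j_0$. Theorem 5.1(a), applied to $T_i$, shows that their values at $T$ restrict to all endomorphisms of block $i$.

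By symmetry we may take $k=1$. Let $\Phi$ be as in Lemma 6.3. Then $d\Phi/\mathrm{Det}^{5D}$ is a $W^*$-valued covariant of level $5D$. For $A_k\in\mathcal A_k$, contract it with $(1\otimes A_2\otimes\dots\otimes A_D)T$ in the colours $2,\dots,D$. The result is a covariant $Y$ with values in $\mathrm{End}(U_1)$, and $Y(T)$ is supported on block $i$.

On that block the operators $A_2\otimes\dots\otimes A_D$ span all endomorphisms of the last $D-1$ legs. Both $T_i$ and $d\Phi_T$ are nonzero. So $Y(T)\ne0$ for some choice of the $A_k$.

Since a matrix algebra is simple, the values of $AYA'$ with $A,A'\in\mathcal A_1$ span all matrices supported on block $i$. These covariants have level $5D+(D-1)j_0+2j_0=j_1$. Q.E.D.

## 7 From a direct sum to a general point

It remains to obtain the off-diagonal blocks. The symmetry among the blocks lets us do this in a bounded number of steps.

**Proposition 7.1** *For general $T\in S$ and every $k$, we have $M^k_{12j_1}(T)=\mathrm{End}(U_k)$.*

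*Proof:* Fix $k$ and drop it from the notation. Let $m_j$ be the dimension of $M_j(T)$ at a general $T\in S$. For general $(T_0,x)\in\mathcal T\times S$ put
$$L_j=\lim_{\epsilon\to0}M_j(T_0+\epsilon x),$$
where the limit is taken in the Grassmannian of $m_j$-planes.

The space $L_j$ depends rationally on $(T_0,x)$. To see this, wedge together $m_j$ generically independent covariants of level $j$ at $T_0+\epsilon x$, and clear the powers of $\mathrm{Det}$. The lowest nonzero coefficient in $\epsilon$ is polynomial in $(T_0,x)$, and it is the Plücker vector of $L_j$ wherever it does not vanish.

The $L_j$ increase with $j$ and satisfy $L_jL_{j'}\subseteq L_{j+j'}$. Also $M_j(T_0)\subseteq L_j$, so Proposition 6.1 gives $\mathcal B\subseteq L_{j_1}$.

For $j\ge j_1$, let $E_j$ be the span of $\mathcal BL_j\mathcal B$. Then
$$L_j\subseteq E_j\subseteq L_{j+2j_1}.$$
The space $E_j$ is the sum of $\mathcal B$ and those off-diagonal matrix blocks on which $L_j$ has nonzero projection. Because $L_j$ is a rational map on the irreducible variety $\mathcal T\times S$, this set of blocks is the same for all general $(T_0,x)$. By equivariance, it is invariant under permutations of the first $t-1$ blocks.

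These permutations have at most three orbits on off-diagonal blocks. The increasing chain of the $E_j$ therefore has at most three strict inclusions. So $E_j=E_{j+3j_1}$ for some $j\in\{j_1,4j_1,7j_1,10j_1\}$. For this $j$,
$$L_{j+3j_1}\subseteq E_{j+3j_1}=E_j\subseteq L_{j+2j_1},$$
and hence $m_{j+3j_1}=m_{j+2j_1}$.

At a general $T\in S$, the space $M_{j+2j_1}(T)$ is thus closed under multiplication by $M_{j_1}(T)$, and it contains the identity. But $M_{j_1}(T)$ contains $X(T)$ and $Z_1(T)$, which generate $\mathrm{End}(U_k)$ by Theorem 5.1(b). So $M_{j+2j_1}(T)=\mathrm{End}(U_k)$, and $j+2j_1\le12j_1$. Q.E.D.

**Proof of Theorem 2.2 and Corollary 2.4:** The lower bound is Proposition 3.1. For the upper bound, apply Proposition 4.2 with $e=n$ and $j=12j_1\le3804D^2$. This gives
$$\delta(V)\le(3804D^3+1)\,n\le4000D^3n .$$
The upper bounds in both theorems came from Proposition 4.2, which also gives the corollary. Q.E.D.
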